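\documentclass[12pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newcommand{\V}{\mathsf{V}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\poP}{\mathbb{P}}
\newcommand{\poQ}{\mathbb{Q}}
\newcommand{\poR}{\mathbb{R}}
\newcommand{\baB}{\mathbb{B}}
\newcommand{\genF}{\mathbb{F}}
\newcommand{\genG}{\mathbb{G}}
\newcommand{\genH}{\mathbb{H}}
\newcommand{\genK}{\mathbb{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\pow}{\mathfrak{P}}
\newcommand{\im}{{}^{\prime\prime}}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\prf}{\noindent\textbf{Proof.}\ \ }
\newcommand{\qedof}[1]{\hspace*{\fill}$\Box$~{\tiny(#1)}\par\medskip}

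\title{\bf On the bedrock under a tightly generic\\ hyperhuge cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bedrock is the smallest inner model of which the universe is a set generic extension. Fuchino and Usuba proved that it exists if some cardinal $\kappa$ is tightly $\calP$-generic hyperhuge, that it is then reached by forcing of size at most $\kappa$, and that $\kappa$ is hyperhuge in it.

We give a short proof of these theorems and of their super-$C^{(\infty)}$ version. Two applications of the pigeonhole principle replace the argument with stationary partitions on which the original proof rests. They apply to an arbitrary ground, and show directly that every ground is a ${\leq}\,\kappa$-ground.
\end{abstract}

{\small\tableofcontents}
{\renewcommand{\thefootnote}{}
\footnotetext{{\it MSC2020:} 03E40, 03E45, 03E55.\quad
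{\it Keywords:} generic large cardinal, ground, bedrock.}}

\section{Introduction}

A \emph{ground} is an inner model $\W$ of $\ZFC$ such that the universe $\V$ is a set generic extension of $\W$. A ground contained in all the others is called the \emph{bedrock}. Usuba showed that the bedrock exists if there is a hyperhuge cardinal \cite{usuba}, and later that an extendible cardinal is enough \cite{usuba2}. The main theorems of Fuchino and Usuba \cite[Theorems 5.2, 5.3 and 5.8]{FU} reach the same conclusion from a tightly generic hyperhuge cardinal $\kappa$, which may be as small as $\omega_1$, and identify $\kappa$ as a genuine large cardinal of the bedrock. They are reproved here as Theorems~\ref{bedrock}, \ref{hyperhuge} and~\ref{super}.

The difficult step in \cite{FU} is to show, for a generic embedding $j$, a ground $\W$ and suitable $\nu$, that $j\im\nu\in j(\W)$. There one first chooses $\W$ below the ${\leq}\,\kappa$-mantle and compares $\W$ with $j(\W)$ by way of the mantles of rank initial segments. Then $j\im\nu$ is recovered from a stationary partition by Solovay's method, which requires the control of stationarity and of countable cofinality across several models.

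In Section~\ref{s-bedrock} we obtain $j\im\nu\in j(\W)$ in a few lines and for every ground (Lemma~\ref{key}). The set $j\im\nu$ has a large subset $Y$ in $j(\W)$, and the preimage of $Y$ has a large subset $A$ in $\W$. If $c\in\W$ collapses $A$ onto $\nu$, then $j(c)$ maps $Y$ onto $j\im\nu$. It follows at once that every ground is a ${\leq}\,\kappa$-ground (Theorem~\ref{small}). Up to this point no mantles, no stationary sets and no fragments of $\ZFC$ are involved. Directedness of the grounds is used only afterwards, to pass from ``set many grounds'' to ``a smallest ground''.

In Section~\ref{s-hyper} we show that $\kappa$ is hyperhuge in the bedrock. The only comparison of models needed for this is the transfer of one $\Pi_2$-statement. The super-$C^{(n)}$ version comes from the transfer of one more statement.

The plan of proving $j\im\nu\in j(\W)$ and then reflecting the smallness of a forcing is that of \cite{usuba2} and \cite{FU}; for the reflection see also \cite[Proposition 2.2]{goldberg}. The ultrafilter in Section~\ref{s-hyper} is the one used in \cite{FU}. Further credits are given where they apply.

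Apart from the textbook material on forcing and normal ultrafilters in \cite{jech} and \cite{kanamori}, we use only the definability and the directedness of grounds, which are stated in Section~\ref{s-grounds}. Both are general theorems of $\ZFC$, and both are also used in \cite{FU}.

\section{Grounds and generic embeddings}\label{s-grounds}

We call $\W$ a \emph{${\leq}\,\kappa$-ground} if $\V=\W[\genG]$ for a $(\W,\poP)$-generic $\genG$, where $\poP\in\W$ and $|\poP|^\W\leq\kappa$. The notion of \emph{${<}\,\delta$-ground} is analogous. The \emph{${\leq}\,\kappa$-mantle} is the intersection of the ${\leq}\,\kappa$-grounds. In \cite{FU} the size of $\poP$ is measured in $\V$, which is a weaker requirement. By Theorem~\ref{small}, all grounds satisfy both requirements in our situation. We write $\calH(\delta^+)^\W$ for the collection of sets of hereditary size at most $\delta$ in the sense of $\W$.

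\begin{Thm}[Laver \cite{laver}, Reitz \cite{reitz}, Fuchs--Hamkins--Reitz \cite{fhr}]\label{def}
There are a formula $\Phi(x,r)$ and a $\Pi_2$-formula $\Gamma(\delta,z,\poP,\genG)$ for which $\ZFC$ proves the following, where $\delta$ is any regular uncountable cardinal.
\begin{enumerate}
\item[\rm(1)] The grounds are exactly the classes $\{x:\Phi(x,r)\}$ for $r\in\V$.
\item[\rm(2)] A ${<}\,\delta$-ground $\W$ is determined by $\calH(\delta^+)^\W$.
\item[\rm(3)] $\Gamma(\delta,z,\poP,\genG)$ holds if and only if there is a ground $\W$ such that $\poP\in z=\calH(\delta^+)^\W$, $|\poP|^\W<\delta$, $\genG$ is $(\W,\poP)$-generic, and $\V=\W[\genG]$.
\end{enumerate}
\end{Thm}

The formula $\Gamma$ is written out in \cite[Section 2]{reitz}. It is $\Pi_2$ because any failure of it is visible in some $V_\xi$; see \cite[Section 2]{bhtu}.

\begin{Thm}[Usuba \cite{usuba}]\label{ddg}
For any set-indexed family of grounds there is a ground contained in each member of the family.
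\end{Thm}

The next lemma is folklore.

\begin{Lemma}\label{pigeon}
Suppose that $\genF$ is $(N,\poP)$-generic, $\alpha$ is an ordinal, and $X\in N[\genF]$ is a subset of $\alpha$.
\begin{enumerate}
\item[\rm(1)] There is a sequence $\langle X_p:p\in\poP\rangle\in N$ of subsets of $\alpha$ with $X=\bigcup_{p\in\genF}X_p$.
\item[\rm(2)] If $\otp(X)=\nu$ is a regular cardinal of $N[\genF]$ and $|\poP|^N<\nu$, then $X$ has a subset of order type $\nu$ in $N$.
\end{enumerate}
\end{Lemma}
\prf (1): Take a name $\dot X$ for $X$ and let $X_p=\{\xi<\alpha: p\Vdash\check\xi\in\dot X\}$.
(2): By the regularity of $\nu$, one of the sets $X_p$, $p\in\genF$, has size $\nu$.
\qedof{Lemma \ref{pigeon}}

Recall that $\kappa$ is \emph{hyperhuge} if each $\lambda>\kappa$ admits an elementary $i:\V\to N$ with critical point $\kappa$ such that $i(\kappa)>\lambda$ and the inner model $N$ is closed under $i(\lambda)$-sequences.

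Let $\genH$ be $(\V,\poQ)$-generic, and let $j$ and $M$ be classes of $\V[\genH]$ with $M$ transitive. For $\theta>\kappa$, we say that $j$ is a \emph{$\theta$-embedding} if
\begin{gather}
j:\V\to M\text{ is elementary with critical point }\kappa,\text{ and }j(\kappa)>\theta,\label{e1}\\
|\poQ|\leq j(\kappa),\qquad j\im j(\theta)\in M,\qquad \genH\in M.\label{e2}
\end{gather}
As in \cite{FU} (see the proof of Theorem 3.1 there), $\poQ$ is identified with a poset whose underlying set is contained in $j(\kappa)$. For a class $\calP$ of posets, $\kappa$ is \emph{tightly $\calP$-generic hyperhuge} if for each $\theta>\kappa$ some $\poQ\in\calP$ forces that there is a $\theta$-embedding. The class $\calP$ will play no role. In particular, our results cover the tightly Laver-generic hyperhuge cardinals of \cite{FU}, whose embeddings are of this kind.

If $j$ is a $\theta$-embedding and $\nu\leq j(\theta)$, then $j\restr\nu\in M$, since it enumerates an initial segment of $j\im j(\theta)$. Every $X\subseteq\nu$ in $\V$ satisfies
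\begin{equation}\label{pull}
X=\{\alpha<\nu: j(\alpha)\in j(X)\}.
\end{equation}
Therefore
\begin{equation}\label{VinM}
\pow(j(\theta))\cap\V\subseteq M.
\end{equation}
For a ground $\W=\{x:\Phi(x,r)\}$, let $j(\W)$ be the ground of $M$ defined in $M$ from $j(r)$. Then $j$ maps $\W$ elementarily into $j(\W)$.

\section{Existence of the bedrock}\label{s-bedrock}

We work in the following setting.
\begin{equation}\label{setting}
\parbox{0.84\textwidth}{$\V=\W[\genG]$, where $\genG$ is generic over the ground $\W$ for a poset $\poP\in\W$ whose underlying set is contained in an ordinal $\mu$;\ \ $\chi>\kappa,\mu$ is a regular cardinal;\ \ $j:\V\to M\subseteq\V[\genH]$ is a $\theta$-embedding for some $\theta\geq\chi$;\ \ and $\nu=j(\chi)$.}
\end{equation}
Here $\nu$ is regular in $M$ by elementarity. It is regular in $\V$ by \eqref{VinM}, and so it is regular in $\V[\genH]$, because $|\poQ|\leq j(\kappa)<\nu$. Moreover, both $\W$ and $j(\W)$ have extensions by forcing of size less than $\nu$:
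\begin{align}
M&=j(\W)[j(\genG)], &&\text{where }|j(\poP)|^{j(\W)}\leq j(\mu)<\nu;\label{ext1}\\
\V[\genH]&=\W[\genK], &&\text{where $\genK$ is generic for a poset $\poR\in\W$ on a subset of }j(\kappa).\label{ext2}
\end{align}
The first line holds by elementarity. For the second, note that below a suitable condition of $\genG$ the pairs $\langle p,\check\xi\rangle$ with $\xi<j(\kappa)$ are dense in the iteration $\poP*\dot\poQ$, and that $\mu<j(\kappa)$.

\begin{Lemma}\label{key}
In the setting \eqref{setting}, we have $j\restr\nu\in j(\W)$ and $\pow(\nu)\cap\W\subseteq j(\W)$.
\end{Lemma}
\prf Since $j\im\nu\in M$, Lemma~\ref{pigeon},\,(2) and \eqref{ext1} give a set $Y\in j(\W)$ of order type $\nu$ with $Y\subseteq j\im\nu$. The set $\{\alpha<\nu:j(\alpha)\in Y\}$ belongs to $\V[\genH]$ and has order type $\nu$. So the same lemma and \eqref{ext2} give a set $A\in\W$ of order type $\nu$ with $A\subseteq\nu$ and $j\im A\subseteq Y$.

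Define $c:\nu\to\nu$ by $c(\alpha)=\otp(A\cap\alpha)$. Then $c\in\W$ and $c\im A=\nu$. As $j(c)(j(\alpha))=j(c(\alpha))$ for all $\alpha<\nu$, we have
\[
j\im\nu\;=\;j(c)\im(j\im A)\;\subseteq\; j(c)\im Y\;\subseteq\; j(c)\im(j\im\nu)\;=\;j\im\nu .
\]
Thus $j\im\nu=j(c)\im Y\in j(\W)$, and its increasing enumeration $j\restr\nu$ is in $j(\W)$ too. If $X\in\pow(\nu)\cap\W$, then $j(X)\in j(\W)$, and hence $X\in j(\W)$ by \eqref{pull}.
\qedof{Lemma \ref{key}}

Compare this with Claim 5.2.3 in \cite{FU}. A set much like $Y$ already appears in the proof of that claim, as an auxiliary step of the stationarity argument. Regenerating a set from a large subset by means of a function goes back, in this context, to Kunen's use of $\omega$-J\'onsson functions \cite{kunen}. We need no such combinatorics, because $c$ may be chosen after $Y$.

\begin{Thm}\label{small}
If $\kappa$ is tightly $\calP$-generic hyperhuge, then every ground of\/ $\V$ is a ${\leq}\,\kappa$-ground.
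\end{Thm}
\prf Let $\W$ be a ground. Choose the objects in \eqref{setting} so that $\poP$ is the set $\baB^+$ of nonzero elements of a complete Boolean algebra $\baB$ of $\W$.

The set $j(\genG)\subseteq j(\mu)$ belongs to $\W[\genK]$. By Lemma~\ref{pigeon},\,(1) and \eqref{ext2}, it is the union of some of the terms of a sequence $\langle F_\xi:\xi<j(\kappa)\rangle\in\W$ of subsets of $j(\mu)$. G\"odel pairing codes this sequence by a subset of $\nu$, so the sequence is in $j(\W)$ by Lemma~\ref{key}. Hence $M$ satisfies that there is a $j(\kappa)$-sequence in $j(\W)$ such that $j(\genG)$ is the union of those terms which it includes. By elementarity, there is $\langle E_\xi:\xi<\kappa\rangle\in\W$ with
\begin{equation}\label{union}
\genG=\bigcup\{E_\xi:\xi<\kappa,\ E_\xi\subseteq\genG\}.
\end{equation}

In $\W$, let $D=\{\bigwedge E_\xi:\xi<\kappa,\ E_\xi\subseteq\baB\}\setminus\{0\}$. If $E_\xi\subseteq\genG$, then $\bigwedge E_\xi\in\genG$ by genericity. So by \eqref{union}, $\genG$ is disjoint from the set
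\[
O=\{b\in\baB^+:\text{there is no }d\in D\text{ with }d\leq b\}\in\W .
\]
By genericity again, some $p\in\genG$ has no extension in $O$. This means that $D_p=\{d\in D:d\leq p\}$ is dense below $p$. Thus $\V=\W[\genG\cap D_p]$ is a generic extension of $\W$ by $D_p$, and $|D_p|^\W\leq\kappa$.
\qedof{Theorem \ref{small}}

\begin{Thm}[Fuchino--Usuba {\cite[Theorem 5.2]{FU}}]\label{bedrock}
If $\kappa$ is tightly $\calP$-generic hyperhuge, then the bedrock exists. It coincides with the ${\leq}\,\kappa$-mantle and is itself a ${\leq}\,\kappa$-ground.
\end{Thm}
\prf By Theorem~\ref{small} and by Theorem~\ref{def},\,(2) for $\delta=\kappa^+$, each ground is determined by a subset of $\calH(\kappa^{++})$. So there are only set many grounds, and Theorem~\ref{ddg} gives a ground contained in all of them. The remaining assertions follow from Theorem~\ref{small}.
\qedof{Theorem \ref{bedrock}}

Note that the bound $\kappa$ on the size of the forcing is obtained inside the ground; in \cite{FU} this is a separate step (Proposition 6.1). Note also that the condition $\genH\in M$ has not been used so far.

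\section{Hyperhugeness in the bedrock}\label{s-hyper}

In this section $\kappa$ is tightly $\calP$-generic hyperhuge and $\W$ is the bedrock. By Theorem~\ref{bedrock} we may take $\mu=\kappa$ in \eqref{setting}. We first show that the inclusion in Lemma~\ref{key} is now an equality. The idea of moving a ground from one model to another through the complexity of its definition is taken from Bagaria, Hamkins, Tsaprounis and Usuba \cite{bhtu}.

\begin{Lemma}\label{agree}
In the setting \eqref{setting}, suppose that $\W$ is the bedrock, $\chi<\theta$, and $V_\theta\prec_{\Sigma_2}\V$. Then
\begin{enumerate}
\item[\rm(1)] $V_{j(\theta)}^M=V_{j(\theta)}^{\V[\genH]}\prec_{\Sigma_1}\V[\genH]$;
\item[\rm(2)] $\calH(\nu^+)^\W=\calH(\nu^+)^{j(\W)}$.
\end{enumerate}
\end{Lemma}
\prf (1): Since $\theta$ is a $\beth$-fixed point, $j(\theta)$ is one in $M$. By Lemma~\ref{pigeon},\,(1), each subset of $j(\theta)$ in $\V[\genH]$ is computed from $\genH$ and a sequence in $\V$ which is coded by a subset of $j(\theta)$. By \eqref{VinM} and $\genH\in M$, the models $M$ and $\V[\genH]$ therefore have the same subsets of $j(\theta)$. Each $V_\alpha^M$ with $\alpha<j(\theta)$ has size less than $j(\theta)$ in $M$, so induction gives $V_\alpha^M=V_\alpha^{\V[\genH]}$ for all $\alpha\leq j(\theta)$. It also follows that $j(\theta)$ is a $\beth$-fixed point in $\V[\genH]$. Hence $V_{j(\theta)}^{\V[\genH]}=\calH(j(\theta))^{\V[\genH]}\prec_{\Sigma_1}\V[\genH]$.

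(2): Elements of $\calH(\nu^+)$ are coded by subsets of $\nu$, so ``$\subseteq$'' follows from Lemma~\ref{key}.

For ``$\supseteq$'', let $z=\calH(\nu^+)^\W$. By \eqref{ext2}, $\V[\genH]\models\Gamma(\nu,z,\poR,\genK)$. This is a $\Pi_2$-statement whose parameters have rank below $j(\theta)$, so it holds in $V_{j(\theta)}^M$ by (1). By elementarity $V_{j(\theta)}^M\prec_{\Sigma_2}M$, so it holds in $M$. Thus $M$ has a ground $N$ with $\calH(\nu^+)^N=z$. Since $j(\W)$ is the bedrock of $M$, we have $j(\W)\subseteq N$, and hence $\calH(\nu^+)^{j(\W)}\subseteq z$.
\qedof{Lemma \ref{agree}}

\begin{Thm}[Fuchino--Usuba {\cite[Theorem 5.3]{FU}}]\label{hyperhuge}
A tightly $\calP$-generic hyperhuge cardinal $\kappa$ is hyperhuge in the bedrock $\W$.
\end{Thm}
\prf Let $\lambda>\kappa$. Take a regular $\chi>2^{2^{|\lambda|}}$, any $\theta>\chi$ with $V_\theta\prec_{\Sigma_2}\V$, and any $\theta$-embedding $j$. Put $\nu=j(\chi)$, $\kappa^*=j(\kappa)$ and $\lambda^*=j(\lambda)$. Let $z$ be the common $\calH(\nu^+)$ of $\W$ and $j(\W)$ given by Lemma~\ref{agree}.

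Let $\calA=\pow(\pow(\lambda^*))^{j(\W)}$. By elementarity, $\calA$ has hereditary size less than $\nu$ in $j(\W)$. So $z$ contains $\calA$ and a surjection $f:\nu\to\calA$, and $\calA=\pow(\pow(\lambda^*))^\W$ as well. Put $s=j\im\lambda^*$ and
\[
U=\{X\in\calA:s\in j(X)\}=\{f(\alpha):\alpha<\nu,\ s\in j(f)(j(\alpha))\}.
\]
Both $f$ and $j(f)$ are in $j(\W)$, because $f\in j(\W)\cap\W$. By Lemma~\ref{key}, so are $j\restr\nu$ and $s$. Hence $U\in j(\W)$. Since $U\subseteq\calA$, it follows that $U\in z\subseteq\W$.

The rest is standard. As $s\in j(\pow(\lambda^*)^\W)$, the set $U$ is an ultrafilter over $\pow(\lambda^*)$ in $\W$. It is $\kappa$-complete there because $\kappa$ is the critical point of $j$. It is fine and normal there because the elements of $s$ are exactly the ordinals $j(\alpha)$, $\alpha<\lambda^*$. Since $\otp(s\cap j(\kappa^*))=j(\kappa)$ and $\otp(s)=j(\lambda)$, we also have
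\begin{equation}\label{types}
\{x\in\pow(\lambda^*)^\W:\otp(x\cap\kappa^*)=\kappa,\ \otp(x)=\lambda\}\in U.
\end{equation}
In $\W$, let $i:\W\to N$ be the ultrapower embedding given by $U$. By fineness and normality, the identity function represents $i\im\lambda^*$, and $N$ is closed under $\lambda^*$-sequences in $\W$. By \eqref{types} and \L o\'s's theorem,
\begin{equation}\label{targets}
i(\kappa)=\otp(i\im\lambda^*\cap i(\kappa^*))=j(\kappa)>\lambda
\quad\text{and}\quad
i(\lambda)=\otp(i\im\lambda^*)=j(\lambda).
\end{equation}
Since $U$ is $\kappa$-complete, the critical point of $i$ is $\kappa$. So $i$ witnesses the hyperhugeness of $\kappa$ for $\lambda$ in $\W$.
\qedof{Theorem \ref{hyperhuge}}

For a natural number $n$, the cardinal $\kappa$ is \emph{super-$C^{(n)}$-hyperhuge} if there are arbitrarily large $\lambda$ with an embedding $i$ as in the definition of hyperhugeness such that both $V_\lambda$ and $V_{i(\lambda)}$ are $\Sigma_n$-elementary in $\V$. It is \emph{tightly super-$C^{(n)}$-$\calP$-generic hyperhuge} if there are arbitrarily large $\theta$ with $V_\theta\prec_{\Sigma_n}\V$ for which some $\poQ\in\calP$ forces that there is a $\theta$-embedding $j$ with $V_{j(\theta)}^{\V[\genH]}\prec_{\Sigma_n}\V[\genH]$. The superscript $(\infty)$ stands for the scheme consisting of these assertions for all $n$.

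\begin{Thm}[Fuchino--Usuba {\cite[Theorem 5.8]{FU}}]\label{super}
For each $n$ there is $m$ such that every tightly super-$C^{(m)}$-$\calP$-generic hyperhuge cardinal is super-$C^{(n)}$-hyperhuge in the bedrock $\W$. In particular, a definable cardinal which is tightly super-$C^{(\infty)}$-$\calP$-generic hyperhuge is super-$C^{(\infty)}$-hyperhuge in $\W$.
\end{Thm}
\prf By Theorem~\ref{def},\,(1), there is a formula $\psi(\alpha,\delta,z)$ expressing
\[
\text{``some ${<}\,\delta$-ground $N$ satisfies $\calH(\delta^+)^N=z$ and $V_\alpha^N\prec_{\Sigma_n}N$''.}
\]
Choose $m\geq2$ such that $\psi$ is $\Sigma_m$, and let $\kappa$ be tightly super-$C^{(m)}$-$\calP$-generic hyperhuge.

Let $\lambda>\kappa$ be any ordinal with $V_\lambda^\W\prec_{\Sigma_n}\W$; there are arbitrarily large such $\lambda$. Carry out the proof of Theorem~\ref{hyperhuge} with $\theta$ and $j$ chosen so that $V_\theta\prec_{\Sigma_m}\V$ and $V_{j(\theta)}^{\V[\genH]}\prec_{\Sigma_m}\V[\genH]$. By \eqref{targets}, it only remains to show that $V_{j(\lambda)}^\W\prec_{\Sigma_n}\W$.

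By elementarity and \eqref{ext1}, the ground $j(\W)$ witnesses $\psi(j(\lambda),\nu,z)$ in $M$. The set $V_{j(\theta)}^M=V_{j(\theta)}^{\V[\genH]}$ contains the parameters and is $\Sigma_m$-elementary in both $M$ and $\V[\genH]$. Hence $\psi(j(\lambda),\nu,z)$ holds in $\V[\genH]$. By \eqref{ext2} and Theorem~\ref{def},\,(2), the witness in $\V[\genH]$ can only be $\W$.
\qedof{Theorem \ref{super}}

\end{document}
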